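# A short proof that the graph of a holomorphic motion is not a strongly pseudoconvex domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussier and Seshadri proved that the graph of a holomorphic motion of the disc is not biholomorphic to a strongly pseudoconvex domain. We give a short proof from Montel's theorem, the Schwarz lemma, and the fact that a sum of $n$ matrices of rank one has rank at most $n$. The proof applies to all bounded domains with $C^2$ boundary and to fibres of any dimension.

## 1. Introduction

Let $\Delta\subset\mathbb C$ be the unit disc and $\mathbb B\subset\mathbb C^n$ the unit ball. Throughout, $n\ge2$.

Let $B$ be a connected complex manifold of dimension $n-1$ with a base point $b_0$. A *holomorphic motion* of $\Delta$ over $B$ is a continuous map $f:B\times\Delta\to\mathbb{CP}^1$ such that $f(b_0,\cdot)$ is the identity, each $f(b,\cdot)$ is injective, and each $f(\cdot,w)$ is holomorphic. Its *graph* is
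$$D=\{(b,f(b,w)):b\in B,\ w\in\Delta\}.$$
It is open in $B\times\mathbb{CP}^1$ by invariance of domain.

**Theorem A** (Gaussier–Seshadri [GS, Theorem 1.1]). *The graph $D$ is not biholomorphic to a strongly pseudoconvex domain in $\mathbb C^n$.*

As usual, strongly pseudoconvex domains are bounded and have $C^2$ boundary. Unbounded domains are covered in the appendix.

### Previous work

Liu [L], for $n=2$, and Koziarz–Mok [KM], in general, showed that a compact ball quotient admits no holomorphic submersion onto one of smaller positive dimension. Imayoshi and Nishimura [IN] showed, under an additional condition, that the universal cover of a holomorphic family of Riemann surfaces over a Riemann surface is not the ball. Theorem A needs no group action.

The only earlier proof of Theorem A that I know is the one in [GS]. It has two parts.

1. A reduction to the ball uses the theorem of Kim and Zhang [KZ] on the squeezing function, completeness of the Kobayashi metric, convergence and classification of totally geodesic submanifolds, and positivity of intersections.
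2. The ball is excluded by Riemannian geometry. This uses parallel transport, Jacobi fields, a case distinction on the shape operator of the fibres, and O'Neill's formula.

### What is new

A *section* of a holomorphic map $\pi:\Omega\to B$ is a holomorphic map $s:B\to\Omega$ with $\pi\circ s=\mathrm{id}_B$. We prove the following stronger statement, using none of the tools just listed.

**Theorem B.** *Let $\Omega\subset\mathbb C^n$ be a bounded domain with $C^2$ boundary. Let $\pi:\Omega\to B$ be a holomorphic map to a complex manifold of dimension $m$, where $0<m<n$. Then some point of $\Omega$ lies in the image of no section of $\pi$.*

Theorem A follows at once, because the sections $b\mapsto(b,f(b,w))$ of the projection $D\to B$ cover $D$. In Theorem B the domain need not be pseudoconvex, and the sections need not be disjoint or vary continuously.

We keep from [GS] the plan of rescaling to the ball, and the observation that sections are extremal for the Schwarz lemma. There are two simplifications.

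- We take limits only of the retractions $s\circ\pi$. The identities they satisfy pass to the limit automatically, so we never have to follow the base or the leaves. The rescaling is Pinchuk's [P] in its easiest case, at a point where $\Omega$ touches an enclosing sphere. Such points are also used in [KZ].
- On the ball, equality in the Schwarz lemma along a single fibre gives one scalar identity, which a rank count refutes. This replaces all the Riemannian geometry.

The use of the rank of a matrix of Taylor coefficients goes back to Calabi [C] and Umehara [U]. For a recent description of the equality set in the Schwarz lemma on the ball, see [CLN, Proposition 4.7]. No result of these papers is needed below.

## 2. A lemma on the ball

**Lemma.** *Let $g:\mathbb B\to\Delta$ be holomorphic, and let $C\subset\mathbb B$ be a piece of smooth complex curve through $0$. It is impossible that for every $x\in C$ there is a holomorphic map $\sigma:\Delta\to\mathbb B$ with*
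$$\sigma(0)=x,\qquad g(\sigma(\zeta))=\zeta+O(\zeta^2).$$

*Proof.* Suppose that such maps exist. We first show that
$$\sum_{j=1}^n\Big|\frac{\partial g}{\partial z_j}(x)\Big|^2=|dg_x(x)|^2+\frac1{1-|x|^2}\qquad(x\in C).\tag{1}$$
Both sides are unchanged by a unitary change of coordinates, so we may check (1) at $x=(a,0,\dots,0)$ with $0\le a<1$. Write $z=(z_1,z')$. The automorphism
$$\varphi(z)=\frac{\big(z_1+a,\ \sqrt{1-a^2}\,z'\big)}{1+az_1}$$
of $\mathbb B$ sends $0$ to $x$. The maps $g\circ\varphi:\mathbb B\to\Delta$ and $\varphi^{-1}\circ\sigma:\Delta\to\mathbb B$ send $0$ to $0$. By the Schwarz lemma, their differentials at $0$ have norm at most $1$. Their composite has derivative $1$ at $0$, so both norms equal $1$. Hence
$$1=\|d(g\circ\varphi)_0\|^2=(1-a^2)^2\Big|\frac{\partial g}{\partial z_1}(x)\Big|^2+(1-a^2)\sum_{j\ge2}\Big|\frac{\partial g}{\partial z_j}(x)\Big|^2 .$$
Dividing by $1-a^2$ gives (1).

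Now parametrize $C$ near $0$ by one of the coordinates. Thus $x=\gamma(t)$, where $\gamma$ is holomorphic, $\gamma(0)=0$, and one component of $\gamma(t)$ equals $t$. To a real-analytic germ $\sum c_{jk}t^j\bar t^{\,k}$ associate the $(n+1)\times(n+1)$ matrix $(c_{jk})_{0\le j,k\le n}$. If $\alpha(t)=\sum\alpha_jt^j$ is holomorphic, the matrix of $|\alpha|^2$ is $(\alpha_j\bar\alpha_k)$. It is positive semidefinite and has rank at most one. So the matrix of the left side of (1) has rank at most $n$.

The right side of (1) is
$$|dg_{\gamma(t)}(\gamma(t))|^2+\sum_{l=0}^n|\gamma(t)|^{2l}+O(|t|^{2n+2}).$$
The error term does not contribute to the matrix. Multiplied out, the rest is $1+|t|^2+\dots+|t^n|^2$ plus finitely many terms $|\alpha|^2$ with $\alpha$ holomorphic. Its matrix is therefore the identity plus a positive semidefinite matrix, and has rank $n+1$. This is a contradiction. $\square$

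## 3. Proof of Theorem B

Suppose that a section passes through every point of $\Omega$.

### Step 1. Rescaling

Take a point of $\overline\Omega$ farthest from the origin. After a complex affine change of coordinates, this boundary point is $0$, and $\Omega$ lies in the ball $\{2\operatorname{Re}z_1>|z|^2\}$. Near $0$, the domain is then given by
$$2\operatorname{Re}z_1>h(\operatorname{Im}z_1,z'),\qquad h\in C^2,\quad h(0)=0,\quad dh_0=0.$$
Let $q(z')$ be the quadratic Taylor polynomial of $h(0,z')$. The inclusion in the ball gives $q(z')\ge|z'|^2$. Put
$$T_k(z)=(k^2z_1,kz'),\qquad\Omega_k=T_k(\Omega),$$
$$G=\{2\operatorname{Re}z_1>q(z')\},\qquad H=\{2\operatorname{Re}z_1>|z'|^2\}.$$

The domain $G$ is biholomorphic to $\mathbb B$. Indeed, the Hermitian part $\frac12(q(z')+q(iz'))$ of $q$ is positive definite. Hence $q(z')=|Az'|^2+2\operatorname{Re}Q(z')$, with $A$ an invertible complex matrix and $Q$ a holomorphic quadratic form. The map $z\mapsto(z_1-Q(z'),Az')$ takes $G$ onto $H$, and the Cayley transform $z\mapsto(z_1-1,\sqrt2\,z')/(z_1+1)$ takes $H$ onto $\mathbb B$.

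We have $\Omega_k\subset H$. By Taylor's formula, $k^2h(k^{-2}\operatorname{Im}z_1,k^{-1}z')\to q(z')$ uniformly on bounded sets. So each compact subset of $G$ lies in $\Omega_k$ for large $k$, and any limit of points $x_k\in\Omega_k$ lies in $\overline G$. This gives the following compactness property.

> $(*)$ Let $x\in G$, and let $F_k:\Omega_k\to\Omega_k$ be holomorphic maps fixing $x$, given for infinitely many $k$. Then a subsequence converges locally uniformly on $G$ to a holomorphic map $F:G\to G$.

To see this, note that the first components of the $F_k$ have positive real part and a fixed value at $x$. They are therefore locally uniformly bounded on $G$. So are the other components, because $\Omega_k\subset H$. Montel's theorem gives a limit $F:G\to\overline G$. The function $\rho=q(z')-2\operatorname{Re}z_1$ is plurisubharmonic, $\rho\circ F\le0$, and $\rho(F(x))<0$. By the maximum principle $\rho\circ F<0$ everywhere, which proves $(*)$.

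### Step 2. Retractions

Let $\pi_k=\pi\circ T_k^{-1}:\Omega_k\to B$. For each $x\in\Omega_k$, choose a section $s$ of $\pi_k$ through $x$ and put $r_{k,x}=s\circ\pi_k$. Since $\pi_k\circ s=\mathrm{id}_B$ for every section, we have, for all $x,y\in\Omega_k$,
$$r_{k,x}(x)=x,\qquad r_{k,x}\circ r_{k,y}=r_{k,x},\qquad\operatorname{tr}(dr_{k,x})_x=m.\tag{2}$$

Identify $G$ with $\mathbb B$, and let $o\in G$ correspond to $0$. By $(*)$, we may pass to a subsequence along which $r_{k,o}$ converges to a map $r$. For each $x\in G$, the maps $r_{k,x}$ converge to a map $r_x$ along a further subsequence, which may depend on $x$. The limits take values in $G$, so the identities (2) pass to the limit. We obtain holomorphic self-maps $r$ and $r_x$ $(x\in\mathbb B)$ of $\mathbb B$ with
$$r(0)=0,\qquad r\circ r=r,\qquad\operatorname{tr}dr_0=m,\tag{3}$$
$$r_x(x)=x,\qquad r_x\circ r=r_x,\qquad r\circ r_x=r.\tag{4}$$

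### Step 3. The contradiction

Let $P$ be the differential of $r$ at $0$. By (3), it is a linear projection of rank $m$. The map $P\circ r:\mathbb B\to\operatorname{im}P$ is a submersion at $0$. Since $m<n$, its zero set contains a piece of smooth complex curve $C$ through $0$. For $x\in C$, the point $y=r(x)$ satisfies $Py=0$, and so
$$y=r(y)=Py+O(|y|^2)=O(|y|^2).$$
This forces $y=0$ when $x$ is close to $0$. After shrinking $C$, we thus have $r=0$ on $C$.

Since $m>0$, there is a unit vector $e$ with $Pe=e$. Define $g=\langle r,e\rangle:\mathbb B\to\Delta$. For $x\in C$, put $\sigma(\zeta)=r_x(\zeta e)$. By (4),
$$\sigma(0)=r_x(r(x))=r_x(x)=x,\qquad g(\sigma(\zeta))=\langle r(\zeta e),e\rangle=\zeta+O(\zeta^2).$$
This contradicts the Lemma. Theorems B and A are proved. $\blacksquare$

## Appendix. Unbounded domains

This appendix is not needed for the theorems above. It shows that the obstruction is local at the boundary.

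**Theorem C.** *The conclusion of Theorem B holds for every domain $\Omega\subset\mathbb C^n$, bounded or not, whose boundary is $C^2$ and strongly pseudoconvex near at least one point $p$.*

*Proof.* By Narasimhan's lemma [K, Chapter 3], a $C^2$ strongly pseudoconvex boundary is strongly convex in suitable local holomorphic coordinates. So there is a coordinate ball $U=\{|z|<2\delta\}$ centred at $p$, with $\delta<1$, such that $2\operatorname{Re}z_1>|z|^2$ on $\Omega\cap U$. We need the following standard localization fact, which we prove by the usual method of peak and antipeak functions.

> If $F_k:\mathbb B\to\Omega$ are holomorphic and $F_k(0)\to p$, then $F_k\to p$ locally uniformly.

Put $\varepsilon=\delta^2/4$. The function $u=\max(-\operatorname{Re}z_1,-2\varepsilon)$ on $\Omega\cap U$ is constant for $|z|\ge\delta$. It extends by that constant to a negative plurisubharmonic function on $\Omega$, and $u(w)\to0$ exactly when $w\to p$. The sub-mean value inequality at $0$ gives $u\circ F_k\to0$ in $L^1(\mathbb B)$. Hence $F_k\to p$ in measure.

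Next consider $\psi=\log|z|-N\operatorname{Re}z_1$ on $\Omega\cap U$. For large $N$ we can choose $c$ with
$$\log\delta-2N\varepsilon<c<\log\varepsilon-N\varepsilon.$$
Then $\psi>c$ where $|z|=\varepsilon$, and $\psi<c$ where $|z|=\delta$. Define $v=\psi$ where $|z|\le\varepsilon$, $v=\max(\psi,c)$ where $\varepsilon\le|z|\le\delta$, and $v=c$ elsewhere in $\Omega$. This function is plurisubharmonic and bounded above, and $v(w)\to-\infty$ exactly when $w\to p$. Thus $v\circ F_k\to-\infty$ in measure, and hence locally uniformly by the sub-mean value inequality. This proves the localization fact.

Now suppose that sections cover $\Omega$. Repeat Section 3 in the coordinates $z$, with $\Omega_k=T_k(\Omega\cap U)$. For $x\in G$ and large $k$, choose a section $s_k$ of $\pi$ through $T_k^{-1}x$. The maps $s_k\circ\pi\circ T_k^{-1}$ send $x$ to $T_k^{-1}x$, which tends to $p$. Since $G\cong\mathbb B$ is exhausted by relatively compact biholomorphic images of $\mathbb B$ centred at $x$, these maps tend to $p$ locally uniformly on $G$.

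Therefore $r_{k,x}=T_k\circ s_k\circ\pi\circ T_k^{-1}$ is defined on any given compact subset of $G$ for large $k$, and takes values in $\Omega_k$. These maps satisfy (2) wherever the terms are defined. The proof of $(*)$ and Steps 2 and 3 use nothing more. $\square$
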